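\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\fF}{\mathbb{F}}
\newcommand{\vO}{\mathcal{O}}
\newcommand{\vP}{\mathcal{P}}
\newcommand{\oM}{\mathfrak{M}}
\newcommand{\oI}{\mathfrak{I}}
\newcommand{\VP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\VHF}{\mathfrak{vh}}
\newcommand{\cond}{\mathfrak{c}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\ud}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
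\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}

\title{The Stability Barrier of Voronoi--Hankel Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a generic irreducible representation of $\GL_d$ over a non-archimedean local field with $q=p^f$ residue classes. Shen and Wu proved that its Voronoi--Hankel kernel is a Kloosterman integral beyond a barrier governed by twice the depth of $\pi$. We give a formula of Kloosterman type beyond the depth itself, and we determine the optimal barrier. If $d\leq p^{\lceil f/2\rceil}+1$, it is the least level at which $\pi$ has an eigenvector for a congruence subgroup of Borel type. This condition on $d$ is necessary. Without it the description holds up to an error $\log_q d+O(1)$, and an error of this size does occur. For $p$-adic fields with $p$ large, we compute the barrier from the Langlands parameter.
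\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Results on the Kernel Function}

Let $\F$ be a non-archimedean local field of any characteristic, with valuation $v$, valuation ring $\vO$, maximal ideal $\vP=\varpi\vO$ and residue field $\fF_q$, $q=p^f$. Fix an additive character $\psi$ of conductor $\vO$. Let $\pi$ be a generic irreducible representation of $G=\GL_d(\F)$, $d\geq2$, with central character $\omega$ and depth $r=r(\pi)$. Conductor exponents are denoted by $\cond(\cdot)$.

Shen--Wu \cite{SW} show that the Voronoi--Hankel transform of $\pi$ is given by a kernel function $\VHF_\pi$ on $\F^\times$, whose Mellin transforms are the factors $\gamma(s,\pi\times\chi,\psi)$. Their main theorem over non-archimedean fields \cite[Theorem 1.5]{SW} identifies this kernel near infinity. Let $\Kl_l(t;\omega)$ be the function supported on $v(t)=-dl$ and given there by
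$$ \Kl_l(t;\omega)=\int_{(\varpi^{-l}\vO^\times)^{d-1}}\psi\left(\frac{t}{z_2\cdots z_d}+z_2+\dots+z_d\right)\omega(z_d)^{-1}\,\ud^\times z_2\cdots\ud^\times z_d. $$
This is $G_l(t;\omega^{-1},d)$ in their notation. In terms of the depth (see \S\ref{sec:Filt}) their result reads
\begin{equation}\label{eq:SW}
\VHF_\pi(t)=|t|\sum_{l\geq l_0(\pi)}\Kl_l(t;\omega)\quad\text{for }v(t)\leq-d\,l_0(\pi),\qquad l_0(\pi)=\lfloor2r\rfloor+2.
\end{equation}
We improve \eqref{eq:SW} in two ways. We compute the kernel in the range where $2r$ is replaced by $r$, and we find the best constant in place of $l_0(\pi)$.

The first result involves a \emph{minimal datum} $(\beta,\theta)$ of $\pi$, see Definition \ref{def:Datum}. Here $\beta\in\Mat_d(\F)$, and $\theta$ is a character of a subgroup of $\F[\beta]^\times$ which extends $\omega$. Every $\pi$ has such a datum.

\begin{theorem}\label{thm:Kernel}
Suppose $v(t)<-d(r+1)$.

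\noindent (1) If $d\nmid v(t)$, then $\VHF_\pi(t)=0$.

\noindent (2) If $v(t)=-dl$, then
$$ \VHF_\pi(t)=|t|\int_{(\varpi^{-l}\vO^\times)^{d-1}}\psi\left(\frac{t}{z_2\cdots z_d\det(1+\beta/z_d)}+z_2+\dots+z_d+\Tr\beta\right)\frac{\ud^\times z_2\cdots\ud^\times z_d}{\theta(z_d+\beta)}. $$

\noindent (3) If moreover $p\nmid d$, then
$$ \VHF_\pi(t)=|t|^{\frac{d+1}{2d}}\sum_{z\in\F,\ \det(z+\beta)=t}\mathfrak g(z)\,\psi(\Tr(z+\beta))\,\theta(z+\beta)^{-1}, $$
where $\mathfrak g(z)$ is the quadratic Gauss sum \eqref{eq:Gauss}, of modulus $1$. In particular $|\VHF_\pi(t)|\leq d\,|t|^{\frac{d+1}{2d}}$ if $\omega$ is unitary.
\end{theorem}

\noindent We prove Theorem \ref{thm:Kernel} in \S\ref{sec:Kernel}.

\begin{remark}
The range cannot be enlarged. If $\pi$ is supercuspidal, then $d(r+1)=\cond(\pi)$, and $\VHF_\pi$ has non-zero mean on the shell $v(t)=-\cond(\pi)$, whereas the integrals in (2) have mean zero. If in addition $\cond(\pi)$ is minimal among the twists of $\pi$, the kernel vanishes for $v(t)>-\cond(\pi)$. Only that one shell is then left out.
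\end{remark}

\subsection{Results on the Stability Barrier}

Let $K=\GL_d(\vO)$, and let $\Gamma_0(\vP^l)$ consist of the elements of $K$ which are \emph{upper triangular} modulo $\vP^l$. For an integer $l>\max(\cond(\omega),1)$ consider the following assertions.
\begin{itemize}
\item[$(A_l)$] $\VHF_\pi(t)=|t|\sum_{k\geq l}\Kl_k(t;\omega)$ whenever $v(t)\leq-dl$.
\item[$(B_l)$] $\gamma(s,\pi\times\chi,\psi)=\gamma(s,\chi,\psi)^{d-1}\gamma(s,\omega\chi,\psi)$ whenever $\cond(\chi)\geq l$.
\item[$(C_l)$] Some $w\neq0$ in $\pi$ satisfies $\pi(g)w=\omega(g_{dd})w$ for all $g\in\Gamma_0(\vP^l)$.
\end{itemize}

\begin{definition}
Let $b(\pi)$ be the least $l>\max(\cond(\omega),1)$ for which $(C_l)$ holds. Put $d_\F:=p^{\lceil f/2\rceil}+1$.
\end{definition}

\begin{theorem}\label{thm:Barrier}
Let $l>\max(\cond(\omega),1)$.

\noindent (1) If $l\geq b(\pi)$, then $(A_l)$ and $(B_l)$ hold.

\noindent (2) If $d\leq d_\F$, then $(A_l)$, $(B_l)$ and $(C_l)$ are equivalent. Hence $b(\pi)$ is the optimal constant in \eqref{eq:SW}.

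\noindent (3) If $d>d_\F$, then for any $\omega$ and $l$ some generic $\pi$ satisfies $(A_l)$ and $(B_l)$ but not $(C_l)$.

\noindent (4) Let $d$ be arbitrary. If $l>r+1$ and $(A_l)$ or $(B_l)$ holds, then $b(\pi)-l\leq\lceil\log_q(3d-1)\rceil$. For every $\F$ and $d$ there are such $\pi$ and $l$ with $b(\pi)-l>\log_qd-2$.
\end{theorem}

\noindent The condition $d\leq d_\F$ holds if $d\leq p+1$ or $q\geq(d-1)^2$, so it allows wildly ramified representations. We next compute $b(\pi)$. Define $\sigma_k(X)$ by $\det(1+yX)=\sum_k\sigma_k(X)y^k$.

\begin{theorem}\label{thm:Values}
(1) Let $\F$ and $d$ be arbitrary, and let $(\beta,\theta)$ be a minimal datum. If $l>\frac32r+1$, then each of $(A_l)$, $(B_l)$, $(C_l)$ is equivalent to $l\geq-v(\sigma_2(\beta))$. In particular $b(\pi)\leq l_0(\pi)$.

\noindent (2) Let $\F/\mathbb Q_p$ have ramification index $e$, and suppose $p>d(e+1)$. Write the semisimplified Langlands parameter of $\pi$ as $\Ind_{\E/\F}\xi$, with $\E$ an \'etale algebra of degree $d$. Choose $\alpha\in\E$ with $\xi(u)=\psi(\Tr_{\E/\F}(\alpha\log u))$ for all principal units $u$, and regard $\alpha$ as an endomorphism of $\E$. Then
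$$ b(\pi)=\max\left\{2,\ \cond(\omega)+1,\ \max_{2\leq k\leq d}\left\lceil\frac{-v(\sigma_k(\alpha))}{k-1}\right\rceil\right\}. $$
\end{theorem}

\noindent Theorems \ref{thm:Barrier} (1) and \ref{thm:Values} (1) contain \eqref{eq:SW} and \cite[Corollary 1.6]{SW} over every $\F$. The gain can be close to a factor $2$. In (2), take $\E/\F$ totally ramified and $\alpha^d\in\F$, with $-v(\alpha^d)$ larger than $d$ and prime to $d$. Then $\pi$ is supercuspidal, $b(\pi)=\lceil\cond(\pi)/(d-1)\rceil$, and $l_0(\pi)=\lfloor2\cond(\pi)/d\rfloor$.

\begin{remark}
Stability goes back to Deligne \cite{De} and Jacquet--Shalika \cite{JS}. Sufficient conditions of the type ``twice the depth'' are due to Deligne--Henniart \cite{DH} for Galois representations, to Bushnell--Fr\"ohlich \cite{BF83} for division algebras, and to Assing \cite{As} and Shen--Wu \cite{SW} for $\GL_d$. Assing also proves stability for $\cond(\chi)\geq\cond(\pi)$. For $\cond(\chi)>\max(\cond(\omega),1)$ this too follows from Theorem \ref{thm:Barrier} (1), because the new vector \cite{JPS} verifies $(C_l)$ for $l\geq\cond(\pi)$. We know of no earlier necessary and sufficient condition for general $d$.
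\end{remark}

\subsection{Comparison of Two Representations}

Theorem \ref{thm:Barrier} is deduced from a criterion for two kernels to agree near infinity. Write $K_l=1+\varpi^l\Mat_d(\vO)$.

\begin{theorem}\label{thm:Pair}
Let $\pi,\pi'$ be generic with the same central character, and let $l>\max(r(\pi),r(\pi'))+1$. Consider the assertions:
\begin{itemize}
\item[$(a_l)$] $\VHF_\pi(t)=\VHF_{\pi'}(t)$ whenever $v(t)\leq-dl$;
\item[$(b_l)$] $\gamma(s,\pi\times\chi,\psi)=\gamma(s,\pi'\times\chi,\psi)$ whenever $\cond(\chi)\geq l$;
\item[$(c_l)$] some irreducible representation of $K/K_l$ occurs in both $\pi$ and $\pi'$.
\end{itemize}
(1) We have $(c_l)\Rightarrow(b_l)\Leftrightarrow(a_l)$.

\noindent (2) If $d\leq d_\F$, then $(b_l)\Rightarrow(c_l)$. If also $d\leq q$, the characters with $\cond(\chi)=l$ suffice.

\noindent (3) For any $d$ we have $(b_l)\Rightarrow(c_{l+h})$ with $h=\lceil\log_q(3d-1)\rceil$.
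\end{theorem}

\noindent In \S\ref{sec:Comp} we attach to $(\pi,\pi')$ a character $D$ of $\vO[[T]]^\times$. It is trivial if and only if $(c_l)$ holds, while $(b_l)$ forces it to be trivial on the linear polynomials. In \S\ref{sec:Tech} we study the subgroup which these polynomials generate. Theorems \ref{thm:Barrier}--\ref{thm:Pair} are proved in \S\ref{sec:Barrier}.

\begin{remark}
For $d>d_\F$ we have no closed formula for the optimal barrier in general. Lemma \ref{lem:Test} still gives an exact test for $(B_l)$, $l>r+1$, in terms of $(\beta,\theta)$.
\end{remark}

\begin{remark}
Several of our tools are variants of known ones. Proposition \ref{prop:Gamma} rests on the stationary phase evaluation of non-abelian Gauss sums, as in \cite{BF83,BF85}. Lemma \ref{lem:Whit} combines Rodier's approximation of Whittaker models by compact subgroups \cite{Ro} with an intertwining argument of Moy--Prasad \cite{MP94}. Similar subgroups appear in Raskin's work on loop groups \cite{Ra}. The representations of $K$ in Proposition \ref{prop:Type} are regular representations, constructed in general in \cite{Hi,SS}. We prove what we need about them.
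\end{remark}

\section{Preliminary}

\subsection{Notation and Convention}

Representations of $G$ are smooth, complex and irreducible. Characters need not be unitary. Up to the end of \S\ref{sec:Gamma} we allow $d=1$ and non-generic $\pi$. We abbreviate $\gamma(s,\pi\times\chi,\psi)$ to $\gamma(\pi\times\chi)$. It is the Godement--Jacquet factor of $\pi\otimes\chi$. The additive measures give $\vO$ and $\oM=\Mat_d(\vO)$ volume $1$, and $\ud^\times t=\ud t/|t|$, $\ud g=|\det X|^{-d}\ud X$.

Expand $\gamma(\pi\times\chi)$ as a Laurent series for $\Re s\ll0$. By \cite[Theorem 1.5 (1)]{SW}, $\VHF_\pi$ is the locally constant function such that for all $\chi$ and $j$
\begin{equation}\label{eq:Mellin}
\int_{v(t)=-j}\VHF_\pi(t)\chi(t)^{-1}\ud^\times t=\text{the coefficient of }q^{-js}\text{ in }\gamma(\pi\times\chi).
\end{equation}

Given an integer $l\geq2$ we always write
$$ m=\lfloor l/2\rfloor,\qquad n=\lceil l/2\rceil. $$
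Thus $\vP^m$ and $\vP^n$ are defined by $v\geq\frac{l-1}2$ and $v>\frac{l-1}2$ respectively. If $\cond(\chi)=l$, we say that $c\in\F$ \emph{represents} $\chi$ if $\chi(1+u)=\psi(cu)$ for $u\in\vP^n$. These $c$ form a coset of $\vP^{-n}$ and have valuation $-l$. Every $c$ of valuation $-l$ represents some $\chi$.

\subsection{Filtrations and Depth}\label{sec:Filt}

A \emph{filtration} is a function on $\Mat_d(\F)$ of the form
$$ \nu(X)=\min_{i,j}\left(v((g^{-1}Xg)_{ij})+x_i-x_j\right),\qquad g\in G,\ x\in\mathbb R^d. $$
It defines lattices $\fa_u=\{\nu\geq u\}$ and $\fa_{u+}=\{\nu>u\}$, and the Moy--Prasad groups $G_u=1+\fa_u$ for $u>0$ and $G_{u+}=1+\fa_{u+}$ for $u\geq0$. Write $L^*=\{Y\mid\Tr(YL)\subset\vO\}$ for a lattice $L$, and $\psi_\beta(1+X)=\psi(\Tr\beta X)$. We have
$$ \nu(XY)\geq\nu(X)+\nu(Y),\qquad\fa_u^*=\fa_{(-u-1)+},\qquad\fa_{u+}^*=\fa_{-u-1}. $$
Expanding principal minors gives
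\begin{equation}\label{eq:Minor}
v(\sigma_k(X))\geq k\nu(X),\qquad v(\sigma_k(X+Y)-\sigma_k(X))>ku\quad\text{if }X\in\fa_u,\ Y\in\fa_{u+}.
\end{equation}
In particular, if $c$ represents $\chi$, then $\chi\circ\det=\psi_c$ on $G_{\frac{l-1}2+}$.

Let $\nu_0$ be the filtration with $g=1$ and $x_i=-i/(2d)$. Let $\oI$, resp. $\VP$, consist of the elements of $\oM$ which are upper, resp. strictly upper, triangular modulo $\vP$. For $\nu_0$ and $j\in\mathbb Z$ we have
\begin{equation}\label{eq:Iwahori}
\fa_j=\varpi^j\oI,\qquad\fa_{j+}=\varpi^j\VP,\qquad\fa_{j-\frac12}=\fa_{(j-\frac12)+}=\varpi^j\oM.
\end{equation}

The depth $r(\pi)$ is the least $u\geq0$ such that $\pi^{G_{u+}}\neq0$ for some filtration \cite{MP94}. So $\pi^{G_u}\neq0$ implies $r(\pi)<u$. We recall three facts, in which $\{\pi_i\}$ is the supercuspidal support of $\pi$ and $\pi_i$ is a representation of $\GL_{d_i}(\F)$.
\begin{itemize}
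\item[(D1)] $r(\pi)=\max_ir(\pi_i)$, by \cite[Theorem 5.2]{MP96}.
\item[(D2)] $\cond(\pi_i)=d_i(r(\pi_i)+1)$ unless $\pi_i$ is an unramified character \cite{Bu}. Hence, by multiplicativity \cite{GJ}, the highest power of $q^{-s}$ in $\gamma(\pi)$ always has exponent $\sum_id_i(r(\pi_i)+1)$.
\item[(D3)] $r(\pi_i\otimes\chi)\leq\max(r(\pi_i),r(\chi))$, with equality if $r(\pi_i)\neq r(\chi)$, see \cite[Proposition 2.2]{Co}.
\end{itemize}
The number of unramified self-twists of $\pi_i$ divides $d_i$ and $\cond(\pi_i)$. So (D1) and (D2) identify the constant $l_0(\pi)$ of \cite{SW} with $\lfloor2r\rfloor+2$.

\begin{lemma}\label{lem:Inter}
(1) Let $\Theta_1,\Theta_2$ be characters of compact open subgroups $J_1,J_2$, both occurring in $\pi$. After conjugating $(J_1,\Theta_1)$ in $G$, they agree on $J_1\cap J_2$.

\noindent (2) If $\psi_{\beta_1}=\psi_{\beta_2}$ on $1+(L_1\cap L_2)$ for lattices $L_1,L_2$, then $\beta_1+L_1^*$ meets $\beta_2+L_2^*$.

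\noindent (3) Let $u>r(\pi)$ and $\beta\in\fa_{-u-1}$. If the character $\psi_\beta$ of $G_u$ occurs in $\pi$, then $v(\sigma_k(\beta))>-k(u+1)$ for all $k\geq1$.
\end{lemma}
\begin{proof}
By irreducibility, some translate of a $\Theta_1$-eigenvector has non-zero projection to the $\Theta_2$-eigenspace. This gives (1). Part (2) is the identity $(L_1\cap L_2)^*=L_1^*+L_2^*$. For (3), apply (1) and (2) to $\psi_\beta$ and to the trivial character of a group which defines the depth. We find $\beta'\in\beta+\fa_{(-u-1)+}$ with $\nu'(\beta')\geq-r-1$ for another filtration $\nu'$. Now use \eqref{eq:Minor}.
\end{proof}

\begin{lemma}\label{lem:GJ}
Let $1+L$ be a Moy--Prasad group which acts on $w\in\pi$ by $\psi_\alpha$, and let $\widetilde w\in\widetilde\pi$ satisfy $\langle w,\widetilde w\rangle=1$. For $\Re s\ll0$ we have
$$ \gamma(\pi)=\int_{G\cap(\alpha+L^*)}\psi(\Tr g)\,\langle\pi(g^{-1})w,\widetilde w\rangle\,|\det g|^{\frac{d+1}2-s}\ud g. $$
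\end{lemma}
\begin{proof}
Put $\widehat\Phi(X)=\int\Phi(Y)\psi(\Tr XY)\ud Y$. The functional equation \cite[Theorem 3.3]{GJ} states that
$$ \int_G\widehat\Phi(g)\langle\pi(g^{-1})w,\widetilde w\rangle|\det g|^{\frac{d+1}2-s}\ud g=\gamma(\pi)\int_G\Phi(g)\langle\pi(g)w,\widetilde w\rangle|\det g|^{s+\frac{d-1}2}\ud g. $$
Take $\Phi=\psi_\alpha^{-1}\mathbf 1_{1+L}$. The right integral is $\mathrm{Vol}(L)$, and $\widehat\Phi(g)=\mathrm{Vol}(L)\psi(\Tr g)\mathbf 1_{\alpha+L^*}(g)$.
\end{proof}

\section{Voronoi--Hankel Kernel Function: Beyond the Depth}\label{sec:Kernel}

\subsection{Data and Gamma Factors}\label{sec:Gamma}

\begin{definition}\label{def:Datum}
(1) Let $l\geq2$. An \emph{$l$-datum} of $\pi$ is a triple $(\nu,\beta,w)$, where $\nu$ is a filtration, $\nu(\beta)>-l$ and $0\neq w\in\pi$. Writing
$$ L=\fa_{\frac{l-1}2},\qquad B=\varpi^l\beta, $$
we require that $1+L$ act on $w$ by $\psi_\beta$, and that $\F^\times\vO[B]^\times$ act on $w$ by a character $\theta$. We write $\Theta$ for the character by which $J=\vO[B]^\times(1+L)$ acts on $w$.

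\noindent (2) A \emph{minimal datum} is a triple $(\nu,\beta,w)$ with $\nu(\beta)\geq-r-1$ and $w\neq0$, such that $G_{\frac r2+}$ acts on $w$ by $\psi_\beta$, and $\F^\times(\F[\beta]\cap G_{0+})$ acts on $w$ by a character $\theta$. We also denote it by $(\beta,\theta)$.
\end{definition}

Such data exist. The group $(1+L)/G_{l-1}$ is abelian, and its characters are the $\psi_\beta$ with $\nu(\beta)>-l$. If one of them occurs in $\pi$, its eigenspace is finite dimensional and stable under the commutative group $\F^\times\vO[B]^\times$. So this eigenspace contains the vector of an $l$-datum. The same argument for the action of $G_{\frac r2+}/G_{r+}$ on $\pi^{G_{r+}}$ gives a minimal datum.

A minimal datum is an $l$-datum for all $l>r+1$, and an $l$-datum is an $l'$-datum for all $l'\geq l$. Since $\nu(B)>0$, the units of $\vO[B]$ are the elements $\phi(B)$ with $\phi\in\vO[[T]]^\times$.

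\begin{proposition}\label{prop:Gamma}
Let $(\nu,\beta,w)$ be an $l$-datum of $\pi$. If $\cond(\chi)=l$ and $c$ represents $\chi$, then
$$ \gamma(\pi\times\chi)=\gamma(\chi)^d\,\psi(\Tr\beta)\,\chi(\det(1+\beta/c))^{-1}\,\theta(c+\beta)^{-1}. $$
\end{proposition}
\begin{proof}
In $\pi\otimes\chi$ the group $G_{\frac{l-1}2+}$ acts on $w$ by $\psi_{c+\beta}$. Apply Lemma \ref{lem:GJ}. The domain of integration is $c+\beta+\fa_{-\frac{l+1}2}=(c+\beta)(1+L)$. Write $g=(c+\beta)(1+X)$. The factor $\psi(\Tr\beta X)$ of $\psi(\Tr g)$ cancels against the action of $(1+X)^{-1}$ on $w$. Hence
$$ \gamma(\pi\times\chi)=\frac{\psi(\Tr\beta)}{\chi(\det(1+\beta/c))\,\theta(c+\beta)}\cdot\frac{\psi(dc)\,|c|^{d(\frac{d+1}2-s)}}{\chi(c)^d}\int_L\frac{\psi(c\Tr X)}{\chi(\det(1+X))}\,\ud X. $$
This also applies to the trivial representation, with the same $\nu$ and $\beta=0$. So the expression after the dot equals $\gamma(\chi\circ\det)$. By \cite{GJ} the latter is $\prod_{i=1}^d\gamma(s+i-\frac{d+1}2,\chi,\psi)=\gamma(\chi)^d$.
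\end{proof}

\subsection{Integral Representation}

\begin{proof}[Proof of Theorem \ref{thm:Kernel}]
If $\cond(\chi)\leq r+1$, then $\pi\otimes\chi$ has a vector fixed by $G_{r+}$. By Lemma \ref{lem:GJ} with $\alpha=0$ and by \eqref{eq:Minor}, only the powers $q^{-js}$ with $j\leq d(r+1)$ occur in $\gamma(\pi\times\chi)$. If $\cond(\chi)>r+1$, then Proposition \ref{prop:Gamma} applies. Thus
\begin{equation}\label{eq:Support}
\text{for }j>d(r+1),\text{ the integral \eqref{eq:Mellin} vanishes unless }j=d\,\cond(\chi).
\end{equation}
This proves (1).

For $v(z)=-l$ put $\Delta(z)=\det(1+\beta/z)$ and $\tau=\tau(z)=\Tr(\beta(z+\beta)^{-1})\in\vP$. For $u\in\vP^m$ we have
\begin{equation}\label{eq:Var}
\theta(z(1+u)+\beta)=\theta(z+\beta)\psi(uz\tau),\qquad\Delta(z(1+u))\equiv\Delta(z)(1-u\tau)\pmod{\vP^l}.
\end{equation}
Indeed, $z+\beta$ gets multiplied by $1+uz(z+\beta)^{-1}\in1+L$, and $1+\beta/z$ by $1-\frac u{1+u}\beta(z+\beta)^{-1}$.

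Put $z_1=t/(z_2\cdots z_d\Delta(z_d))$. Integrating the right side of (2) against $\chi(t)^{-1}|t|^{-s}\ud^\times t$ over $v(t)=-dl$ gives
$$ \left(\int_{v(z)=-l}\frac{\psi(z)}{\chi(z)}|z|^{-s}\ud z\right)^{d-1}\int_{v(z)=-l}\frac{\psi(z)}{\chi(z)}\cdot\frac{\psi(\Tr\beta)}{\chi(\Delta(z))\theta(z+\beta)}\,|z|^{-s}\ud z. $$
The first integral is $\gamma(\chi)$ if $\cond(\chi)=l$, and $0$ otherwise. Suppose $\cond(\chi)=l$, and let $c$ represent $\chi$. By \eqref{eq:Var}, the substitution $z\mapsto z(1+u)$ with $u\in\vP^n$ multiplies the two integrands by $\psi(u(z-c))$ and $\psi(u(z-c)(1-\tau))$ respectively. So both integrals may be restricted to $z\in c+\vP^{-n}$. Every such $z$ represents $\chi$. By Proposition \ref{prop:Gamma}, the last fraction is then the constant $\gamma(\pi\times\chi)/\gamma(\chi)^d$. The whole product is therefore $\gamma(\pi\times\chi)$, and (2) follows from \eqref{eq:Mellin} and \eqref{eq:Support}.

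For (3), the substitution $z_i\mapsto z_i(1+u)$ with $u\in\vP^n$ multiplies the integrand of (2) by $\psi(u(z_i-z_1))$ if $i<d$, and by $\psi(u(z_d-z_1)(1-\tau(z_d)))$ if $i=d$. So we may restrict to the set where $z_1,\dots,z_d$ lie in one coset of $1+\vP^m$. There $\det(z_d+\beta)\in t(1+\vP^m)$. As $p\nmid d$, Hensel's lemma gives exactly one root $z$ of $\det(z+\beta)=t$ in this coset. Conversely, each root in $\F$ has valuation $-l$ and gives such a coset.

Write $z_i=z(1+u_i)$ for $i\geq2$. By \eqref{eq:Var} we have $z_1\equiv z\prod_i(1+u_i)^{-1}+zu_d\tau(z)$ modulo $\vO$. The last term cancels against the variation of $\theta$. Since $3m\geq l$, the root $z$ contributes $|t|\,q^{-l(d-1)/2}\mathfrak g(z)\psi(\Tr(z+\beta))\theta(z+\beta)^{-1}$, where
\begin{equation}\label{eq:Gauss}
\mathfrak g(z)=q^{\frac{l(d-1)}2}\int_{(\vP^m)^{d-1}}\psi\Big(z\sum_{2\leq i\leq j\leq d}u_iu_j\Big)\ud u_2\cdots\ud u_d.
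\end{equation}
For even $l$ this is $1$. For odd $l$ it has modulus $1$, because the associated bilinear form has determinant $d\in\vO^\times$.
\end{proof}

\section{Equivalence of Data}\label{sec:Comp}

\subsection{The Comparison Character}

For $\phi\in\vO[[T]]^\times$ with derivative $\dot\phi$, define $\ps_k(\phi)\in\vO$ by
$$ T\dot\phi/\phi=\sum_{k\geq1}(-1)^{k-1}\ps_k(\phi)T^k. $$
Each $\ps_k$ is a homomorphism which depends only on $\phi$ modulo $T^{k+1}$, and $\ps_k(1+yT)=y^k$.

Take two $l$-data, of $\pi$ and $\pi'$, and mark the objects attached to the second by primes. Write
$$ P(y)=\det(1+yB)=\sum_ks_ky^k,\qquad P(y)/P'(y)=\sum_{k\geq0}a_ky^k. $$
Then $s_k,a_k\in\vP$ for $k\geq1$, and $a_k\to0$. We define a character of $\vO[[T]]^\times$ by
$$ D(\phi)=\frac{\theta(\phi(B))}{\theta'(\phi(B'))}\,\psi\Big(\varpi^{-l}\sum_{k\geq1}a_{k+1}\ps_k(\phi)\Big). $$
We call the two $l$-data \emph{equivalent} if $D=1$. If they are regarded as $(l+h)$-data, then $B$ is replaced by $\varpi^hB$, and $D$ is replaced by
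\begin{equation}\label{eq:Scale}
\phi\longmapsto D(\phi(\varpi^hT)).
\end{equation}

\begin{lemma}\label{lem:Cong}
If $D(1+aT^j)=1$ for all $a\in\vP^m$ and $0\leq j<k$, then $s_j\equiv s_j'\pmod{\vP^n}$ for $j\leq k$. In particular, equivalent data satisfy $P\equiv P'\pmod{\vP^n}$.
\end{lemma}
\begin{proof}
Suppose that the congruences hold up to the index $j<k$. Modulo $\vP^n$ we then have $a_{j+1}\equiv s_{j+1}-s'_{j+1}$, and by Newton's identities
$$ \Tr B^{j+1}-\Tr B'^{j+1}\equiv(-1)^j(j+1)(s_{j+1}-s'_{j+1}). $$
Let $\phi=1+aT^j$. Since $\phi(B)\in1+L$, we have $\theta(\phi(B))=\psi(\varpi^{-l}a\Tr B^{j+1})$, and likewise for $\theta'$. The sum in the definition of $D$ is congruent to $(-1)^{j-1}ja\,a_{j+1}$ modulo $\vP^{2m+1}\subset\vP^l$. Hence $D(\phi)=\psi((-1)^j\varpi^{-l}a(s_{j+1}-s'_{j+1}))$. This gives the congruence for $j+1$.
\end{proof}

For polynomials congruent modulo $\vP^n$ we have $P/P''-1\equiv(P/P'-1)+(P'/P''-1)$ modulo $\vP^l$. It follows that equivalence of data is an equivalence relation.

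\begin{lemma}\label{lem:Test}
Suppose $\pi,\pi'$ have the same central character. Then $\gamma(\pi\times\chi)=\gamma(\pi'\times\chi)$ for all $\chi$ with $\cond(\chi)=l$ if and only if
$$ P(y)\equiv P'(y)\pmod{\vP^n}\quad\text{and}\quad D(1+yT)=1\qquad\text{for all }y\in\vO^\times. $$
In particular, $(b_l)$ implies that $D$ is trivial on $\vO^\times$ and on $1+yT$ for all $y\in\vO$.
\end{lemma}
\begin{proof}
Let $c=(\varpi^ly)^{-1}$ represent $\chi$. Proposition \ref{prop:Gamma} gives
$$ \frac{\gamma(\pi'\times\chi)}{\gamma(\pi\times\chi)}=\psi(-\varpi^{-l}a_1)\,\chi\left(\frac{P(y)}{P'(y)}\right)\frac{\theta(1+yB)}{\theta'(1+yB')}. $$
We may multiply $\chi$ by any character trivial on $1+\vP^n$ without changing $c$. So the congruence is necessary. When it holds, $\chi(P(y)/P'(y))=\psi(\varpi^{-l}\sum_{k\geq0}a_{k+1}y^k)$, and the quotient equals $D(1+yT)$. The last assertion follows from \eqref{eq:Scale}.
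\end{proof}

\begin{lemma}\label{lem:Unique}
(1) If $(\nu,\beta',w)$ is an $l$-datum and $\beta\in\beta'+L^*$, then $(\nu,\beta,w)$ is an equivalent $l$-datum with the same group $J$.

\noindent (2) Any two $l$-data of $\pi$ are equivalent.
\end{lemma}
\begin{proof}
(1) Write $B=B'+Y$, so that $\nu(Y)>\frac{l-1}2$. Then $\nu(B)>0$ and $\phi(B)\in\phi(B')(1+L)$. Hence we have a datum with the same $J$. Terms of degree at least $2$ in $Y$ lie in $\fa_{(l-1)+}$, so their traces lie in $\vP^l$. Expanding to first order, and using \eqref{eq:Minor} for the determinant, we get
\begin{align*}
\frac{\theta(\phi(B))}{\theta'(\phi(B'))}&=\psi\left(\varpi^{-l}\Tr\big(B'\phi(B')^{-1}\dot\phi(B')Y\big)\right)=\psi\Big(\varpi^{-l}\sum_{k\geq1}(-1)^{k-1}\ps_k(\phi)\Tr(B'^kY)\Big),\\
\frac{P(y)}{P'(y)}&=\det\left(1+y(1+yB')^{-1}Y\right)\equiv1+\sum_{k\geq0}(-1)^k\Tr(B'^kY)\,y^{k+1}\pmod{\vP^l}.
\end{align*}
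The two factors of $D(\phi)$ cancel.

(2) Conjugating a datum changes neither $P$ nor the function $\phi\mapsto\theta(\phi(B))$. By Lemma \ref{lem:Inter} we may assume that $\Theta_1=\Theta_2$ on $J_1\cap J_2$, and that $\beta_1+L_1^*$ and $\beta_2+L_2^*$ have a common element $\beta$. By (1) we may replace both $\beta_i$ by $\beta$. Then the two polynomials $P$ coincide and $\phi(B)\in J_1\cap J_2$. So $D=1$.
\end{proof}

\subsection{Generic Case}

Let $e_i$ be the standard basis of $\F^d$, let $E_{ij}$ be the elementary matrices, and put $N=\sum_iE_{i,i+1}$. For a matrix $X$ let $g_X$ be the matrix whose $j$-th column is $X^{d-j}e_d$. If $g_X$ is invertible, then
\begin{equation}\label{eq:Companion}
g_X^{-1}Xg_X=N+\sum_{k=1}^d(-1)^{k-1}\sigma_k(X)E_{k1}.
\end{equation}
An $l$-datum is a \emph{companion datum} if $\nu=\nu_0$ and $B=N+\sum_k(-1)^{k-1}s_kE_{k1}$.

\begin{lemma}\label{lem:Whit}
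If $\pi$ is generic and $l>r+1$, then $\pi$ has a companion $l$-datum.
\end{lemma}
\begin{proof}
Let $U^-$ be the lower triangular unipotent group, and let $\lambda\neq0$ be a $(U^-,\psi_N)$-equivariant functional on $\pi$. For real $u>0$ we form $G_u$ and $G_{u+}$ with respect to the filtration
$$ \nu(X)=\min_{i,j}\big(v(X_{ij})+(i-j)(u+1)\big), $$
which depends on $u$ and satisfies $\nu(N)=-u-1$. Let $H_u$ and $H_{u+}$ be their upper triangular subgroups. They consist of the upper triangular $1+X$ with $v(X_{ij})\geq u+(j-i)(u+1)$, respectively with strict inequalities. They shrink to $\{1\}$ as $u$ grows. For small $\epsilon>0$ we have $H_{(u+\epsilon)+}=H_{u+}$ and $H_{(u-\epsilon)+}=H_u$. Let $S$ be the set of $u>0$ such that $\lambda$ is non-zero on $\pi^{H_{u+}}$. It is a half-line, and it contains its endpoint if the endpoint is positive.

Let $u\in S$ and $u>r$. We claim that $G_u$ has a $\psi_N$-eigenvector on which $\lambda$ is non-zero. We have $G_{u+}=(G_{u+}\cap U^-)H_{u+}$, and $\psi_N$ is trivial on the first factor. Averaging over that factor shows that $\lambda$ is non-zero on $\pi^{G_{u+}}$. So $\lambda(w)\neq0$ for some $\psi_\beta$-eigenvector $w$ of $G_u$, with $\nu(\beta)\geq-u-1$. This forces $\psi_\beta=\psi_N$ on $G_u\cap U^-$, so we may choose $\beta$ with $\beta-N$ lower triangular. Then $g_\beta\in U^-$. The bounds $\nu(\beta^{d-j})\geq-(d-j)(u+1)$ give $\nu(g_\beta)\geq0$, so $g_\beta$ normalizes $G_u$. By \eqref{eq:Companion} and Lemma \ref{lem:Inter} (3), $g_\beta^{-1}\beta g_\beta\in N+\fa_{(-u-1)+}$. The vector $\pi(g_\beta^{-1})w$ proves the claim.

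Since $\psi_N$ is trivial on $H_u$, the claim gives $u-\epsilon\in S$. Hence $S$ contains every $u>r$. Apply the claim to $u=l-1$ and conjugate by $\diag(\varpi^l,\varpi^{2l},\dots,\varpi^{dl})$. We find that the character $\psi_{\varpi^{-l}N}$ of $K_{l-1}$ occurs in $\pi$.

Now use the filtration $\nu_0$, for which $K_{l-1}\subset1+L\subset K_1$. The eigenspace of this character is stable under $K_1$ and fixed by $G_{l-1}=1+\varpi^{l-1}\oI$. Diagonalizing $1+L$ on it, we obtain an $l$-datum with $B\equiv N$ modulo $\varpi\oM$. Then $g_B\in K_1$, and conjugation by $g_B$ gives a companion datum.
\end{proof}

\begin{proposition}\label{prop:Type}
In the situation of Theorem \ref{thm:Pair}, $(c_l)$ holds if and only if the $l$-data of $\pi$ and $\pi'$ are equivalent.
\end{proposition}
\begin{proof}
Let $\rho$ be a common constituent as in $(c_l)$. Let $\psi_{\varpi^{-l}X}$, with $X\in\oM$, be a character of $K_{l-1}$ occurring in $\rho$. By Lemma \ref{lem:Inter} (3), $X$ is nilpotent modulo $\vP$. After conjugation in $K$ we have $X\in\VP$. Thus $\rho$ has vectors fixed by $1+\varpi^{l-1}\oI$. The construction of an $l$-datum with filtration $\nu_0$ can then be carried out inside $\rho$. So $\pi$ and $\pi'$ have data with the same $\beta$ and $\theta$, and Lemma \ref{lem:Unique} (2) applies.

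Conversely, suppose the data are equivalent, and take companion data. By Lemma \ref{lem:Cong} we have $B-B'\in\varpi^n\oM\subset\varpi^lL^*$. By Lemma \ref{lem:Unique} (1) we may assume $B=B'$. Then $D=1$ means $\Theta=\Theta'$. As $\Theta$ is trivial on $K_l$, it remains to show that $\Ind_J^K\Theta$ is irreducible. By Mackey's criterion it suffices that every $k\in K$ which intertwines the character $\psi_\beta$ of $1+L$ lies in $J$.

By Lemma \ref{lem:Inter} (2), the set $B+\varpi^lL^*$ meets its conjugate under such a $k$. By \eqref{eq:Iwahori}, $\varpi^lL^*$ is $\varpi^m\oM$ for even $l$ and $\varpi^m\VP$ for odd $l$. So $k$ commutes with $B$ modulo $\vP^m$. Since $B$ has a cyclic vector, $k\in\vO[B]^\times K_m$. For even $l$ this group is $J$. For odd $l$ we may assume $k=1+\varpi^mY$ with $Y\in\oM$, and the condition becomes $[Y,N]\in\VP$. Over $\fF_q$, the kernel of $\mathrm{ad}\,N$ is $\fF_q[N]$. By counting dimensions, $\mathrm{ad}\,N$ maps the upper triangular matrices onto the strictly upper triangular ones. Hence $Y\in\oI$ and $k\in1+L$.
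\end{proof}

\section{Some Computation with Linear Polynomials}\label{sec:Tech}

Let $M\in\vO[T]$ be monic, non-constant and congruent to a power of $T$ modulo $\vP$. Put $A=\vO[T]/(M)=\vO[[T]]/(M)$. Let $H\subset A^\times$ be the subgroup generated by $\vO^\times$ and the elements $1+yT$ with $y\in\vO$.

For $h\geq0$ let $R_h\ni0$ be a set of representatives of $\vO/\vP^h$. As in $p$-adic interpolation \cite{Am}, put $Z_h(y)=\prod_{b\in R_h}(y+b)$ and $\kappa_h=(q^h-1)/(q-1)$. Let $h\geq1$ and $a\in\vO$. For $i\leq h$, exactly $q^{h-i}$ elements $b\in R_h$ have $v(a+b)\geq i$. Therefore
\begin{equation}\label{eq:Z}
\varpi^{1-\kappa_h}Z_h(a+\varpi^{h-1}y)\in\vO^\times\cdot(y^q-y)+\varpi\vO[y].
\end{equation}

\begin{lemma}\label{lem:Hensel}
If $h\geq1$ and $\deg M\leq q^h+1$, then $H$ contains the image of $1+\varpi\vO[[\varpi^{h-1}T]]$. If $h=1$ and $\deg M\leq q$, then only units $y$ are needed for this.
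\end{lemma}
\begin{proof}
Put $k=q^h$. Multiplying $M$ by a power of $T$, we may assume $\deg M=k+1$. Identify $A$ with the set of polynomials $S$ of degree at most $k$, and put $S^\dagger(y)=y^kS(1/y)$. Let $\mu(S)$ be the least valuation of a coefficient of $S^\dagger(a+\varpi^{h-1}y)$, as $a$ runs over $\vO$. For the product $TS$ in $A$ we have
$$ y\cdot(TS)^\dagger(y)=S^\dagger(y)-S^\dagger(0)\,y^{k+1}M(1/y). $$
Gauss's lemma gives $\mu(\varpi^{h-1}TS)\geq\mu(S)$.

Let $Z=\prod_{b\in R_h}(1+bT)\in H$, so that $Z^\dagger=Z_h$. Let $\phi\in1+\varpi\vO[[\varpi^{h-1}T]]$ and $S=\phi Z\in A$. Then $\mu(S-Z)\geq\mu(Z)+1$, so \eqref{eq:Z} holds with $S^\dagger$ in place of $Z_h$. By Hensel's lemma, $S^\dagger$ has $q$ roots in each class of $\vO/\vP^{h-1}$, hence $k$ roots in $\vO$. So $S$ is a constant times a product of factors $1+yT$. The constant is a unit because $S$ is one. Thus $\phi\in H$.

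For the last assertion, take $k=q-1$ and omit $b=0$ from $Z$. Then $S^\dagger\equiv y^{q-1}-1$ modulo $\vP$, and all its roots are units.
\end{proof}

\begin{lemma}\label{lem:Finite}
The elements $1+yT$, $y\in\fF_q^\times$, generate $\mathcal G=1+T\fF_q[T]/(T^d)$ if and only if $d\leq d_\F$.
\end{lemma}
\begin{proof}
We use a count of cyclotomic classes familiar from BCH codes. Let $I=\{1\leq k<d\mid p\nmid k\}$. The value $\ps_k(1+aT^j)$ is $0$ for $k<j$ and $\pm ja$ for $k=j$. So $(\ps_k)_{k\in I}:\mathcal G\to\fF_q^I$ is onto. The subgroup $\mathcal G^p$ consists of the polynomials in $T^p$ and has index $q^{|I|}$, so it is the kernel. Hence the homomorphisms $\mathcal G\to\fF_p$ are the maps $\tr\sum_{k\in I}c_k\ps_k$, where $\tr$ is the trace to $\fF_p$. Our elements generate $\mathcal G$ if and only if no non-zero homomorphism kills them all.

Put $g=\lceil f/2\rceil$ and suppose $d\leq p^g+1$. Then $k<p^g$ for $k\in I$. The numbers $kp^i$, with $k\in I$ and $0\leq i<f$, are distinct modulo $q-1$. Indeed, a coincidence can be written as $k'\equiv kp^i$ with $0\leq i\leq f/2$. Both sides lie in $[1,q-1]$, so they are equal, and then $i=0$. By independence of the characters of $\fF_q^\times$, the function $\tr\sum c_ky^k$ vanishes identically only if all $c_k=0$.

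Suppose $k=p^g+1<d$. If $f$ is odd, put $k'=p^{g-1}+1$, so that $k'\equiv kp^{g-1}$ modulo $q-1$, and take $\tr(\ps_k-\ps_{k'})$. If $f$ is even, then $y^k\in\fF_{p^g}$ for all $y$, and we take $\tr(c\,\ps_k)$, where $c\neq0$ has trace zero in $\fF_{p^g}$. In both cases the homomorphism kills every $1+yT$, but not every $1+aT^k$.
\end{proof}

\begin{lemma}\label{lem:Log}
Let $M=T^d$ with $d>q^j(q+1)$ and $j\geq0$. Some continuous character of $A^\times$ is trivial on $H$ but not on $\vO[\varpi^jT]^\times$.
\end{lemma}
\begin{proof}
Put $Q(y)=\varpi^{-\kappa_j-\kappa_{j+1}}Z_j(y)Z_{j+1}(y)=\sum_{1\leq k<d}c_ky^k$ and $\eta(\phi)=\psi(\sum_kc_k\ps_k(\phi))$. By \eqref{eq:Z} we have $Q(\vO)\subset\vO$, so $\eta(1+yT)=\psi(Q(y))=1$. Also $\varpi^{-\kappa_j}Z_j(\varpi^jy)\in\vO^\times y+\varpi\vO[y]$. Hence $Q(\varpi^jy)\in\varpi^{-1}u(y^{q+1}-y^2)+\vO[y]$ for a unit $u$. It follows that $\eta(1+a(\varpi^jT)^{q+1})=\psi(\pm\varpi^{-1}ua)$ for $a\in\vO$.
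\end{proof}

\section{Stability of Gamma Factors}\label{sec:Barrier}

\subsection{Case of Two Representations}

\begin{proof}[Proof of Theorem \ref{thm:Pair}]
(1) For $\cond(\chi)\geq l$ both gamma factors are multiples of $q^{-d\cond(\chi)s}$. So $(a_l)\Leftrightarrow(b_l)$ by \eqref{eq:Mellin} and \eqref{eq:Support}. If $(c_l)$ holds, then the $l'$-data are equivalent for all $l'\geq l$, by Proposition \ref{prop:Type} and \eqref{eq:Scale}. Lemmas \ref{lem:Cong} and \ref{lem:Test} give $(b_l)$.

(2) Note that $d\leq q+1$. Take companion data. By Lemmas \ref{lem:Test} and \ref{lem:Cong} we have $s_1\equiv s_1'$ and $s_2\equiv s_2'$ modulo $\vP^n$. By Lemma \ref{lem:Test} again, $\sum_{k\geq3}(s_k-s_k')y^{k-3}$ vanishes modulo $\vP^n$ on $\vO^\times$. Its degree is at most $q-2$, so Lagrange interpolation gives $P\equiv P'$ modulo $\vP^n$. By Lemma \ref{lem:Unique} (1) we may now assume $B=B'$. Then $D=\theta/\theta'$ is a character of $A^\times$, where $M=\det(T-B)$. It is trivial on $H$ by Lemma \ref{lem:Test}. Lemma \ref{lem:Hensel} with $h=1$ and Lemma \ref{lem:Finite} give $H=A^\times$. So $(c_l)$ holds by Proposition \ref{prop:Type}.

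If $d\leq q$, the interpolation needs only $s_1\equiv s_1'$, which comes from the central characters. Moreover, units $y$ suffice in Lemma \ref{lem:Hensel}. So only $\cond(\chi)=l$ is used.

(3) Put $M_1=\det(T-B)$, $M_2=\det(T-B')$ and $M=M_1M_2^2$. We claim that $D(\phi)=1$ if $\phi\equiv1$ modulo $M$. Clearly $\phi(B)=\phi(B')=1$. The identity $P=P'\sum a_ky^k$ gives $\sum_js_j'a_{k-j}=0$ for $k>d$. Hence the continuous linear form $T^k\mapsto(-1)^{k-1}a_{k+1}$ on $T\vO[[T]]$ vanishes on the multiples of $TM_2$. The series $T\dot\phi/\phi$ is such a multiple, which proves the claim.

Thus $D$ is a character of $A^\times$, with $\deg M=3d\leq q^h+1$. It is trivial on $H$ by Lemma \ref{lem:Test}, hence on $\vO[[\varpi^hT]]^\times$ by Lemma \ref{lem:Hensel}. We conclude by \eqref{eq:Scale} and Proposition \ref{prop:Type}.
\end{proof}

\subsection{Comparison with a Principal Series}

Choose unramified characters $\mu_1,\dots,\mu_d$ with product $1$, such that the principal series $\pi_0$ induced from $(\mu_1,\dots,\mu_{d-1},\mu_d\omega)$ is irreducible. It is generic and has central character $\omega$. Let $l>\max(\cond(\omega),1)=r(\pi_0)+1$.

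By multiplicativity $\pi_0$ satisfies $(B_l)$. For $k\geq l$, the Mellin transform of $|t|\Kl_k(t;\omega)$ is $\gamma(\chi)^{d-1}\gamma(\omega\chi)$ if $\cond(\chi)=k$, and $0$ otherwise. So $\pi_0$ satisfies $(A_l)$ by \eqref{eq:Support}. Finally, $\pi_0^{K_l}$ is the representation of $K$ induced from the character $\omega(g_{dd})$ of $\Gamma_0(\vP^l)$. By Frobenius reciprocity we obtain:
\begin{equation}\label{eq:Dict}
(A_l),\ (B_l),\ (C_l)\ \text{ are the assertions }\ (a_l),\ (b_l),\ (c_l)\ \text{ for }\pi'=\pi_0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:Values} (1)]
We have $\omega(1+z)=\psi(z\Tr\beta)$ for $v(z)>r/2$. Put $\beta'=\diag(0,\dots,0,\Tr\beta)$, and use $\nu_0$ for $\pi_0$. On $1+L$ we have $\psi_{\beta'}(g)=\omega(g_{dd})$. So $\pi_0$ has a $\psi_{\beta'}$-eigenvector supported on the product of the Borel subgroup with $1+L$, unique up to scalars. It gives an $l$-datum with $P'=1+s_1y$ and $\theta'(\phi(B'))=\omega(\phi(s_1))$.

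We compare this with the minimal datum of $\pi$. The hypothesis says that $\delta=l-1-r$ exceeds both $r/2$ and $(l-1)/3$. We have $\nu(B)\geq\delta$. So $\Tr B^k$, $s_1^k$ and $a_k$ have valuation at least $k\delta$, and they lie in $\vP^l$ for $k\geq3$. Also $a_2=s_2$. For $\phi=1+yT+\cdots$ we have $\phi(B)\in G_{\frac r2+}$, whence
$$ D(\phi)=\psi\left(\varpi^{-l}y(\Tr B^2-s_1^2+s_2)\right)=\psi(-\varpi^{-l}ys_2). $$
If $s_2\in\vP^l$, then $D=1$, and all three assertions hold. Otherwise $(B_l)$ fails by Lemma \ref{lem:Test}, and the other two fail by Theorem \ref{thm:Pair} (1). The condition $s_2\in\vP^l$ means $l\geq-v(\sigma_2(\beta))$. By \eqref{eq:Minor} it holds for $l=l_0(\pi)$, which exceeds $\frac32r+1$.
\end{proof}

\subsection{General Case}

It remains to rule out stability at levels $l\leq r+1$.

\begin{lemma}\label{lem:Depth}
Let $d\leq q+1$ and $l>\max(\cond(\omega),1)$. If $(A_l)$ or $(B_l)$ holds, then $l>r+1$.
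\end{lemma}
\begin{proof}
Either hypothesis implies $(B_{l'})$ for all $l'\geq l$ with $l'>r+1$. It also implies that for $\cond(\chi)=l$ the term of $\gamma(\pi\times\chi)$ of highest degree in $q^{-s}$ is $\gamma(\pi_0\times\chi)$, which has degree $dl$.

Suppose first that $r=l-1$. Take a minimal datum, and put $B=\varpi^l\beta\in\fa_0$ and $P(y)=\det(1+yB)=\sum s_ky^k$. Let $c=(\varpi^ly)^{-1}$ represent $\chi$. Lemma \ref{lem:GJ}, applied to $G_{\frac r2+}$, expresses $\gamma(\pi\times\chi)$ as an integral over elements $g\in c+\beta+\fa_{(-l)+}$. These satisfy $c^{-d}\det g\equiv P(y)$ modulo $\vP$. Since a term of degree $dl$ is present, $P(y)$ is a unit. Twisting $\chi$ by a tamely ramified $\eta$ then multiplies $\gamma(\pi\times\chi)$ by $\eta(c^dP(y))^{-1}$, while it multiplies $\gamma(\pi_0\times\chi)$ by $\eta(c^d)^{-1}$. So $P(y)\equiv1$ modulo $\vP$ for every unit $y$.

We have $s_1\in\vP$ because $\cond(\omega)<l$. We have $s_2\in\vP$ by $(B_{2l-1})$ and Theorem \ref{thm:Values} (1). As $d-3\leq q-2$, interpolation gives $s_k\in\vP$ for all $k\geq1$. Thus $B$ is nilpotent in $\fa_0/\fa_{0+}$, which is a product of matrix algebras over $\fF_q$. So $B$ lies in the radical of a conjugate $\oI'\subset\fa_0$ of $\oI$. Then $1+\varpi^r\oI'$ fixes $w$. This contradicts $r(\pi)=r$.

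Suppose next that $r>l-1$. Let $I$ be the set of indices in the supercuspidal support with $r(\pi_i)>l-1$. It is non-empty by (D1). We have $\sum_{i\in I}d_i\geq2$, since otherwise $\cond(\omega)>l$. By (D2),
$$ \sum_id_i(r(\pi_i\otimes\chi)+1)=dl\qquad\text{whenever }\cond(\chi)=l. $$
So for each such $\chi$ some $j$ has $r(\pi_j\otimes\chi)<l-1$. By (D3), this $j$ has $r(\pi_j)=l-1$, and it determines the restriction of $\chi$ to $1+\vP^{l-1}$. There are therefore at least $q-1$ such indices. Since $d\leq q+1$, we get $\sum_{i\in I}d_i=2$, and all other $\pi_j$ are characters of conductor exponent $l$.

Let $\pi_I$ be the generic representation of $\GL_2(\F)$ with support $\{\pi_i\}_{i\in I}$. Its central character has conductor exponent at most $l$, so $\cond(\pi_I)=2r+2$. Put $l'=2r+1\geq2l$. If $\cond(\xi)\leq l$ and $\cond(\chi)\geq l'$, Proposition \ref{prop:Gamma} with $\beta=0$ gives $\gamma(\xi\chi)=\xi(c)^{-1}\gamma(\chi)$. Hence $(B_{l'})$ for $\pi$ implies $(B_{l'})$ for $\pi_I$. By Theorem \ref{thm:Pair} (2), $\pi_I$ satisfies $(C_{l'})$. But by Casselman's theorem \cite{Ca}, a vector as in $(C_{l'})$ exists only if $l'\geq\cond(\pi_I)$. This is a contradiction.
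\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Barrier}]
A vector as in $(C_l)$ is fixed by $1+\varpi^{l-1}\oI$, so $(C_l)$ implies $l>r+1$. Now (1), (2) and the upper bound in (4) follow from Theorem \ref{thm:Pair}, \eqref{eq:Dict} and Lemma \ref{lem:Depth}.

To construct the examples, take a companion $l$-datum of $\pi_0$, and put $A=\vO[B]\simeq\vO[T]/(\det(T-B))$. Let $\eta$ be a character of $A^\times$ trivial on $H$ and on $1+\varpi^mA=A^\times\cap K_m$. Extend it to $J$, trivially on $1+L$. By the Plancherel theorem, $\Theta\eta$ occurs in some tempered representation $\pi$. Tempered representations of $G$ are generic \cite{Ze}. After an unramified twist, $\pi$ has central character $\omega$. It has an $l$-datum with the same $\beta$, so $l>r(\pi)+1$, and the comparison character is $D(\phi)=\eta(\phi(B))$. By Lemma \ref{lem:Test} and \eqref{eq:Scale}, $\pi$ satisfies $(B_l)$, hence $(A_l)$. By Proposition \ref{prop:Type}, it satisfies $(C_{l+j})$ if and only if $\eta$ is trivial on $\vO[\varpi^jB]^\times$.

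If $d>d_\F$, Lemma \ref{lem:Finite} gives such an $\eta\neq1$ which factors through $(A/\varpi A)^\times$. This proves (3).

For the lower bound in (4) we may assume $d>q+1$, since otherwise $\log_qd<2$ and $l=b(\pi)$ will do. Let $j$ be maximal with $q^j(q+1)<d$. Take $\omega=1$. Then $\pi_0$ has a minimal datum with $\beta=0$. By Lemmas \ref{lem:Cong} and \ref{lem:Unique} we may take $B=N$ in the companion datum, so $A=\vO[T]/(T^d)$. For large $l$, the character of Lemma \ref{lem:Log} is trivial on $1+\varpi^mA$. It gives $b(\pi)-l\geq j+1>\log_qd-2$.
\end{proof}

\subsection{Tame Case}

\begin{proof}[Proof of Theorem \ref{thm:Values} (2)]
The local Langlands correspondence preserves twisted gamma factors and matches central characters with determinants \cite{HT,He}. It also preserves depth \cite{ABPS}. As $p>d$, irreducible representations of the Weil group of dimension at most $d$ are induced from characters of tame extensions. So $(\E,\xi)$ exists.

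Extend $v$ to $\E$ by taking the minimum over its factors. Since $p-1>de$, the logarithm identifies the principal units of $\E$ with $\{v>0\}$, and $v(\log(1+z)-z)\geq2v(z)$. So $\alpha$ exists, and $r+1=\max(1,-v(\alpha))$. Write $\sigma_k=\sigma_k(\alpha)$. The character $\delta=\det\Ind_{\E/\F}1$ is tame and $\omega=\delta\cdot\xi|_{\F^\times}$. Hence $\omega(u)=\psi(\sigma_1\log u)$ on $1+\vP$.

Let $\cond(\chi)=l>r+1$. Write $\chi(u)=\psi(c\log u)$ on $1+\vP$, where $c=(\varpi^ly)^{-1}$. Every unit $y$ occurs. Let $\chi_\E$ be the composition of $\chi$ with the norm. The formula of Proposition \ref{prop:Gamma} for $\GL_1$ is unaffected by rescaling the additive character. So it applies to $\xi$ and $\chi_\E$ over each factor of $\E$, with the additive character $\psi\circ\Tr_{\E/\F}$ and $\beta=\alpha$. The proposition also applies, with $\beta=0$, to the depth zero representation with parameter $\Ind_{\E/\F}1$, whose twisted gamma factor is thus $\delta(c)^{-1}\gamma(\chi)^d$. By inductivity of gamma factors in degree zero \cite{De}, we obtain
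$$ \gamma(\pi\times\chi)=\gamma(\chi)^d\,\omega(c)^{-1}\psi\left(\Tr_{\E/\F}\big(\alpha-(c+\alpha)\log(1+\alpha/c)\big)\right). $$
The same formula, with $(\F,\sigma_1)$ in place of $(\E,\alpha)$, gives $\gamma(\chi)^{d-1}\gamma(\omega\chi)$. Put $s_k=\varpi^{kl}\sigma_k\in\vP$, and define $b_k$ by
$$ \log\frac{1+s_1y+\dots+s_dy^d}{1+s_1y}=\sum_{k\geq2}b_ky^k. $$
The expansion $(1+x)\log(1+x)-x=\sum_{k\geq2}\frac{(-x)^k}{k(k-1)}$ yields
\begin{equation}\label{eq:Ratio}
\frac{\gamma(\pi\times\chi)}{\gamma(\chi)^{d-1}\gamma(\omega\chi)}=\psi(\varpi^{-l}Q(y)),\qquad Q(y)=\sum_{k\geq2}\frac{b_k}{k-1}y^{k-1}.
\end{equation}

Let $\mu=\min_{2\leq k\leq d}v(s_k)$. If $\mu=\infty$ then $Q=0$, so assume $\mu<\infty$. Each $kb_k$ is a polynomial in the $s_i$ with integer coefficients. Its monomials have weight $k$, and each involves some $s_i$ with $i\geq2$. For $k\leq d$ this gives $b_k\equiv s_k$ modulo $\vP^{\mu+1}$. For $k>d$ it gives
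$$ v\left(b_k/(k-1)\right)\geq\mu+\lceil k/d\rceil-1-v(k(k-1))\geq\mu+1. $$
The last step uses that $v(k(k-1))=ei>0$ forces $k\geq p^i>d(ei+1)$. So $Q_0=\varpi^{-\mu}Q$ has integral coefficients. Its reduction $\overline Q_0$ is a non-zero polynomial without constant term, of degree at most $d-1<p$.

If $\mu\geq l$, then \eqref{eq:Ratio} equals $1$. If $\mu=l-1$, it is a non-trivial character of $\fF_p$ evaluated at $\tr(a\overline Q_0(y))$, for some $a\in\fF_q^\times$. The latter is a non-zero polynomial of degree less than $q$ which vanishes at $0$, so it is non-zero at some unit. If $\mu\leq l-2$, choose a unit $y_0$ at which the derivative of $\overline Q_0$ is non-zero. Hensel's lemma gives $Q_0(y_0+\vP)=Q_0(y_0)+\vP$, so \eqref{eq:Ratio} is not constant. We conclude that for $l>r+1$
$$ (B_l)\iff v(\sigma_k)\geq-(k-1)l\quad\text{for }2\leq k\leq d. $$

Finally let $l>\max(\cond(\omega),1)$, so that $v(\sigma_1)>-l$. The inequalities on the right then imply $v(\alpha)>-l$, that is, $l>r+1$. The assertion on the left implies $l>r+1$ by Lemma \ref{lem:Depth}. So the equivalence holds for all $l>\max(\cond(\omega),1)$. Since $d\leq d_\F$, Theorem \ref{thm:Barrier} (2) gives the stated value of $b(\pi)$.
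\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} {\sc Amice, Y.} Interpolation $p$-adique. {\em Bull. Soc. Math. France 92} (1964), 117--180.

\bibitem{As} {\sc Assing, E.} An observation concerning highly ramified $\epsilon$-factors. arXiv:2404.03388.

\bibitem{ABPS} {\sc Aubert, A.-M., Baum, P., Plymen, R., and Solleveld, M.} Depth and the local Langlands correspondence. In {\em Arbeitstagung Bonn 2013}, Progr. Math. 319. Birkh\"auser, 2016, pp.~17--41.

\bibitem{Bu} {\sc Bushnell, C.~J.} Hereditary orders, Gauss sums and supercuspidal representations of $\GL_N$. {\em J. Reine Angew. Math. 375/376} (1987), 184--210.

\bibitem{BF83} {\sc Bushnell, C.~J., and Fr\"ohlich, A.} {\em Gauss Sums and $p$-adic Division Algebras}. Lecture Notes in Math. 987. Springer, 1983.

\bibitem{BF85} {\sc Bushnell, C.~J., and Fr\"ohlich, A.} Non-abelian congruence Gauss sums and $p$-adic simple algebras. {\em Proc. London Math. Soc. (3) 50} (1985), 207--264.

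\bibitem{Ca} {\sc Casselman, W.} On some results of Atkin and Lehner. {\em Math. Ann. 201} (1973), 301--314.

\bibitem{Co} {\sc Corbett, A.} An explicit conductor formula for $\GL_n\times\GL_1$. {\em Rocky Mountain J. Math. 49} (2019), 1093--1110.

\bibitem{De} {\sc Deligne, P.} Les constantes des \'equations fonctionnelles des fonctions $L$. In {\em Modular Functions of One Variable II}, Lecture Notes in Math. 349. Springer, 1973, pp.~501--597.

\bibitem{DH} {\sc Deligne, P., and Henniart, G.} Sur la variation, par torsion, des constantes locales d'\'equations fonctionnelles de fonctions $L$. {\em Invent. Math. 64} (1981), 89--118.

\bibitem{GJ} {\sc Godement, R., and Jacquet, H.} {\em Zeta Functions of Simple Algebras}. Lecture Notes in Math. 260. Springer, 1972.

\bibitem{HT} {\sc Harris, M., and Taylor, R.} {\em The Geometry and Cohomology of Some Simple Shimura Varieties}. Ann. of Math. Stud. 151. Princeton University Press, 2001.

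\bibitem{He} {\sc Henniart, G.} Une preuve simple des conjectures de Langlands pour $\GL(n)$ sur un corps $p$-adique. {\em Invent. Math. 139} (2000), 439--455.

\bibitem{Hi} {\sc Hill, G.} Regular elements and regular characters of $\GL_n(\vO)$. {\em J. Algebra 174} (1995), 610--635.

\bibitem{JPS} {\sc Jacquet, H., Piatetski-Shapiro, I.~I., and Shalika, J.} Conducteur des repr\'esentations du groupe lin\'eaire. {\em Math. Ann. 256} (1981), 199--214.

\bibitem{JS} {\sc Jacquet, H., and Shalika, J.} A lemma on highly ramified $\varepsilon$-factors. {\em Math. Ann. 271} (1985), 319--332.

\bibitem{MP94} {\sc Moy, A., and Prasad, G.} Unrefined minimal $K$-types for $p$-adic groups. {\em Invent. Math. 116} (1994), 393--408.

\bibitem{MP96} {\sc Moy, A., and Prasad, G.} Jacquet functors and unrefined minimal $K$-types. {\em Comment. Math. Helv. 71} (1996), 98--121.

\bibitem{Ra} {\sc Raskin, S.} $\mathcal W$-algebras and Whittaker categories. {\em Selecta Math. (N.S.) 27} (2021).

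\bibitem{Ro} {\sc Rodier, F.} Mod\`ele de Whittaker et caract\`eres de repr\'esentations. In {\em Non-Commutative Harmonic Analysis}, Lecture Notes in Math. 466. Springer, 1975, pp.~151--171.

\bibitem{SW} {\sc Shen, Z., and Wu, H.} Voronoi--Hankel transforms. With an appendix by D.~Jiang, Z.~Luo, Z.~Shen and H.~Wu. arXiv:2606.04336.

\bibitem{SS} {\sc Stasinski, A., and Stevens, S.} The regular representations of $\GL_N$ over finite local principal ideal rings. {\em Bull. London Math. Soc. 49} (2017), 1066--1084.

\bibitem{Ze} {\sc Zelevinsky, A.} Induced representations of reductive $p$-adic groups II. On irreducible representations of $\GL(n)$. {\em Ann. Sci. \'Ecole Norm. Sup. (4) 13} (1980), 165--210.

\end{thebibliography}

\end{document}
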